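\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath}

\begin{document}
\title{RF Spectrum of a Strongly-Interacting Fermi Gas Beyond the Interaction Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rf spectrum of a resonant Fermi gas has a tail proportional to $C\nu^{-3/2}$, where $C$ is the contact. Experiments have followed this tail up to the interaction scale, where the zero-range theory that predicts it stops being valid. We derive a closed-form lineshape that holds through this scale and far above it. It includes the van der Waals potential and all coupled hyperfine channels of $^{40}$K, and it depends on the many-body state only through $C$. For single-channel van der Waals interactions the exponent changes from $3/2$ to $2$, and not to the zero-range value $5/2$. For $^{40}$K at unitarity, the predicted spectrum lies $36\%$ below the $\nu^{-3/2}$ law at $2.7$~MHz and is close to $\nu^{-2}$ between $5$ and $100$~MHz. We also obtain the weight of the dimer line, which exceeds the measured one by $30\%$, and a finite clock shift for the single-channel case.
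\end{abstract}

\maketitle

Ultracold Fermi gases owe much of their appeal to a separation of scales. The atoms are far apart compared with the range of their potential, so the interaction between two spin states $|1\rangle$ and $|2\rangle$ is fixed by one scattering length $a$ \cite{Bloch}. All short-distance correlations are then controlled by Tan's contact $C$ \cite{Tan,ZL,WC}. A widely used example is the rate of rf transfer from $|2\rangle$ to an empty, noninteracting state $|3\rangle$. At large detuning $\nu$ it approaches \cite{SR,BKP}
\begin{equation}\label{G0}
\Gamma_0(\nu)=\frac{1}{2^{3/2}\pi^2}\frac{C}{Nk_F}\left(\frac{h\nu}{E_F}\right)^{-3/2}.
\end{equation}
Here $N$ is the atom number, $k_F$ and $E_F$ are the Fermi wave number and energy, and the atomic line integrates to $1/2$ with $\nu$ in units of $E_F/h$.

Shkedrov \emph{et al.} \cite{Shkedrov} measured this tail in $^{40}$K over two decades, almost to the interaction scale of $2.7$~MHz, and found an exponent consistent with $3/2$. Zero-range theory with a final-state scattering length $a'$ multiplies Eq.~(\ref{G0}) by \cite{CJ,BKP}
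\begin{equation}\label{Fzr}
F_{\rm zr}=\frac{(1-a'/a)^2}{1+k^2a'^2},\qquad h\nu=\frac{\hbar^2k^2}{m},
\end{equation}
with $m$ the atomic mass. The resulting roll-over toward $\nu^{-5/2}$ was seen in $^6$Li \cite{Mukherjee}. In $^{40}$K, however, $a'$ is only about twice the effective range, and Eq.~(\ref{Fzr}) is uncontrolled wherever it differs from its threshold value. The closest work is that of Xie \emph{et al.} \cite{Xie}. They estimated range effects with a square well and computed one line, the $13$ dimer, with coupled channels. They left open the full multichannel spectrum and the clock shift. In this letter we derive the far-detuned spectrum, find where the $\nu^{-3/2}$ law ends, and determine what replaces it.

We set $\hbar^2/m=1$ and write $E=h\nu=k^2$. The main result is $\Gamma=\Gamma_0F$, with
\begin{equation}\label{main}
F=\left[1-\frac{a'(E)}{a}+\zeta(E)\right]^2\frac{1}{k}\,
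{\rm Im}\,\frac{1}{a'(E)-\lambda(E)}.
\end{equation}
The length $\lambda(E)$ depends only on the long-range potential. For $E<0$ it is the scattering length at which that potential has a bound state of energy $E$ \cite{Naidon}, and for $E>0$ it is the analytic continuation. The closed channels enter through $a'(E)$ and $\zeta(E)$, given in Eqs.~(\ref{af}) and (\ref{zeta}). Equation~(\ref{main}) requires $E\gg E_F$, and $E\gg 1/a^2$ if the atoms form molecules. It is not an expansion in $k$ times the range, and it applies below the hyperfine lines near $1.7$~GHz. In the single-channel case $a'$ is constant and $\zeta=0$. The zero-range choice $\lambda=i/k$ then returns Eq.~(\ref{Fzr}).

We begin by reducing the problem to a pair. The rf field couples to the total electron spin through $S_+$. The nuclear moment is $10^4$ times smaller and is dropped. Write $S_+=\sum_jS_j$, where $S_j$ drives one single-atom transition of frequency $\nu_j$. The kinetic energy, the trap and the spin-independent interaction all commute with $S_j$. For many-body eigenstates it follows that
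\begin{equation}\label{comm}
\langle f|S_j|i\rangle=\frac{\langle f|[V_{\rm ex},S_j]|i\rangle}{E_f-E_i-h\nu_j},
\end{equation}
where $V_{\rm ex}$ is the exchange interaction. It acts only within a radius $r_0$ much smaller than the van der Waals length. Away from the atomic lines, a photon is therefore absorbed only by a pair at $r<r_0$, however large the detuning.

At these distances the many-body state factorizes into the zero-energy pair function $u(r)/r$ and a function of the remaining coordinates \cite{Tan,ZL,WC}. If the open-channel part of $u$ tends to $1-r/a$, the squared norm of the second factor, summed over pairs, is $C/16\pi^2$. The absorption lasts a time $\hbar/E$, too short for other atoms to respond. Hence
\begin{equation}\label{fact}
\frac{\Gamma}{E_F}=\frac{C}{4\pi N}M^2,\qquad F=\pi k^3M^2 .
\end{equation}
Here $M$ is the radial matrix element of $S_+$ between $u$ and the energy-normalized final pair state, divided by $\langle3|S_+|2\rangle$. This is the same factorization that underlies Eq.~(\ref{G0}), and we adopt it without a new proof. It neglects terms of relative order $E_F/E$, as well as higher partial waves.

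For the pair we use the frame-transformation model of quantum defect theory \cite{GaoMQDT,Hanna}, which has previously been solved numerically with rf coupling \cite{HannaRF}. At $r>r_0$ the Hamiltonian is $-\partial_r^2+U(r)$ plus the atomic hyperfine and Zeeman terms, with one potential $U$ common to all channels. At $r_0$ the singlet and triplet components obey energy-independent boundary conditions, with scattering lengths $a_s$ and $a_t$. Within this model the following calculation of $M$ is exact.

In the basis $|m_s,m_I\rangle$, the relevant states of $^{40}$K are $|1\rangle=|{\downarrow},-4\rangle$ and, for $n=2,3$,
\begin{align}
|n\rangle&=c_n|{\downarrow},n-5\rangle+s_n|{\uparrow},n-6\rangle,\nonumber\\
|\bar n\rangle&=-s_n|{\downarrow},n-5\rangle+c_n|{\uparrow},n-6\rangle .
\end{align}
Let $\Delta_{\rm hf}$ be the hyperfine splitting, $\xi=(g_J-g_I)\mu_BB/\Delta_{\rm hf}$ and $m_n=n-11/2$. The Breit-Rabi formula gives
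\begin{align}
D_n&=\Delta_{\rm hf}\sqrt{1-4m_n\xi/9+\xi^2},\nonumber\\
c_n^2-s_n^2&=(\xi-2m_n/9)\Delta_{\rm hf}/D_n .
\end{align}
An s-wave pair has an antisymmetric spin state. Initially there are two channels, $|12\rangle$ and $|1\bar2\rangle$, with thresholds $0$ and $D_2$. After absorption there are three, $|13\rangle$, $|1\bar3\rangle$ and $|2\bar2\rangle$, with thresholds $0$, $D_3$ and $D_*=(D_1+D_3)/2$ measured from that of $|13\rangle$. Each set contains exactly one singlet:
\begin{align}
v^{i}&=s_2|12\rangle+c_2|1\bar2\rangle,\nonumber\\
v^{f}&=\big(s_3|13\rangle+c_3|1\bar3\rangle+|2\bar2\rangle\big)/\sqrt2 .
\end{align}
The operator $S_+$ annihilates $v^i$. The orthogonal triplet is the antisymmetrized product $|{\downarrow},-4;{\downarrow},-3\rangle$, which $S_+$ maps to $|{\downarrow},-4;{\uparrow},-3\rangle-|{\downarrow},-3;{\uparrow},-4\rangle$. Thus $S_+$ has rank one:
\begin{equation}\label{Splus}
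S_+=\big(s_3|13\rangle+c_3|1\bar3\rangle-|2\bar2\rangle\big)
\big(c_2\langle12|-s_2\langle1\bar2|\big).
\end{equation}
The single-atom matrix element is $\langle3|S_+|2\rangle=c_2s_3$.

Next consider the radial functions. Let $f_0\to r-a_t$ and $g_0\to1$ be zero-energy solutions in the potential $U$. Let $f_E$ and $g_E$ be the solutions at energy $E$ with the same values and slopes at $r_0$. Their Wronskian is $fg'-f'g=-1$. The triplet boundary condition selects $f_E$. The singlet condition selects $g_E+w_sf_E$, with $w_s=1/(a_t-a_s)$. The decaying or outgoing solution is
\begin{equation}
\chi_E=g_E+w(E)f_E,\qquad w(E)=\frac{1}{a_t-\lambda(E)},
\end{equation}
which defines $\lambda$ at all energies. Green's identity reduces every overlap to a Wronskian at $r_0$:
\begin{equation}\label{green}
\int(g_E+xf_E)(g_{E'}+x'f_{E'})\,dr=\frac{x-x'}{E-E'}.
\end{equation}
The term at infinity vanishes if either function decays. For two open channels with $E\ne E'$, it vanishes with the usual convergence factor $e^{-0r}$.

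Only the singlet may contain $g$. The channel components of any solution therefore have the form $u_j=Av_j(g+x_jf)$, and the singlet condition reads $\sum_jv_j^2x_j=w_s$. In a closed channel, $x_j$ equals $w$ at that channel's kinetic energy. For the initial state, $u_{12}\to1-r/a$ requires $x_{12}=w_i\equiv1/(a_t-a)$ and $As_2=1-a_t/a$, with
\begin{equation}\label{ai}
s_2^2w_i+c_2^2w(-D_2)=w_s .
\end{equation}
For the final state, $x_{13}=w_f$ is given by
\begin{equation}\label{af}
w_f\equiv\frac{1}{a_t-a'(E)}=\frac{2w_s-c_3^2w(E-D_3)-w(E-D_*)}{s_3^2}.
\end{equation}

It remains to normalize $u_{13}=\mathcal N(g_E+w_ff_E)$. The Wronskian of $\chi_E^*$ and $\chi_E$ is constant, so the asymptotic modulus of $\chi_E$ is $({\rm Im}\,w/k)^{1/2}$. We also have
\[
g_E+w_ff_E=\frac{(w_f-w^*)\chi_E-(w_f-w)\chi_E^*}{2i\,{\rm Im}\,w},
\]
a standing wave of amplitude $|w_f-w|/(k\,{\rm Im}\,w)^{1/2}$. Energy normalization requires the amplitude $(\pi k)^{-1/2}$, so
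\begin{equation}\label{norm}
\mathcal N^2=\frac1\pi{\rm Im}\frac1{w_f-w}=\frac{(a_t-a')^2}{\pi}\,{\rm Im}\frac1{a'-\lambda}.
\end{equation}

The two factors of Eq.~(\ref{Splus}) now project out the radial functions
\begin{gather*}
\frac{\mathcal N}{s_3}\left[s_3^2(g_E+w_ff_E)+c_3^2\chi_{E-D_3}-\chi_{E-D_*}\right],\\
c_2\left(1-\frac{a_t}{a}\right)\left[g_0+w_if_0-\chi_{-D_2}\right].
\end{gather*}
Applying Eq.~(\ref{green}) to the six products and dividing by $c_2s_3$ gives
\begin{equation}\label{M}
M=\mathcal N\left(1-\frac{a_t}{a}\right)\left[\frac{w_f-w_i}{E}+T\right],
\end{equation}
where
\begin{align}
T&=\frac{c_3^2Q(E-D_3)-Q(E-D_*)}{s_3^2}-\frac{w_f-w(-D_2)}{E+D_2},\nonumber\\
Q(\epsilon)&=\frac{w(\epsilon)-w_i}{\epsilon}-\frac{w(\epsilon)-w(-D_2)}{\epsilon+D_2}.\nonumber
\end{align}
Since $(1-a_t/a)(a_t-a')(w_f-w_i)=1-a'/a$, Eqs.~(\ref{fact}), (\ref{norm}) and (\ref{M}) yield Eq.~(\ref{main}) with
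\begin{equation}\label{zeta}
\zeta(E)=(1-a_t/a)\,[a_t-a'(E)]\,E\,T(E).
\end{equation}
With one initial and one final channel, the same steps give $T=0$ and a constant $a'$.

To use this result we need $\lambda(E)$. Take $U=-\beta^4/r^6$ and $r_0\to0$, and let $\bar a=0.47799\beta$ be the mean scattering length. The zero-energy solution with scattering length $\bar a(1+\cot\Theta)$ behaves near the origin as $r^{3/2}\cos(y-\Theta)$, where $y=\beta^2/2r^2-3\pi/8$ \cite{GF}. Hence
\begin{equation}
\lambda(E)=\bar a\,[1+\cot\Theta(E)],
\end{equation}
where $\Theta(E)$ is the corresponding phase of $\chi_E$.

Gao's exact solution \cite{Gao} gives this phase in the following form. Put $q=E\beta^2/16$ and $d_j=(\sigma+j)[(\sigma+j)^2-1/16]$. The series $\sqrt r\sum_j(\sigma+j)e_jJ_{\sigma+j}(\beta^2/2r^2)$ solves the radial equation if
\[
d_je_j+q(e_{j+1}+e_{j-1})=0,\qquad e_0=1 .
\]
Decay of $e_j$ as $j\to\pm\infty$ fixes $\sigma$, with $\sigma=1/4$ at $q=0$. The solutions with indices $\pm\sigma$ have short-range phases $\vartheta_\pm=\psi-\pi/8\pm\pi\sigma/2$, where
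\[
\tan\psi=\frac{\sum_{j\,\rm odd}i^{j-1}(\sigma+j)e_j}{\sum_{j\,\rm even}i^{j}(\sigma+j)e_j}.
\]
The combination that decays at $E=-\kappa^2$ has
\begin{align}
\cot\Theta&=\frac{\cos\vartheta_+-K\cos\vartheta_-}{\sin\vartheta_+-K\sin\vartheta_-},\quad
K=\Big(\frac{\kappa\beta}{4}\Big)^{4\sigma}\frac{G_-}{G_+},\label{gao}\\
G_\pm&=(\pm\sigma-\tfrac14)!\,(\pm\sigma)!\,(\pm\sigma+\tfrac14)!
\lim_{n\to\infty}e_{\pm n}\prod_{j=1}^n\frac{d_{\pm j}}{-q}.\nonumber
\end{align}
For $E>0$ one sets $\kappa=-ik$.

We first ask where the $\nu^{-3/2}$ law ends. Up to corrections of order $q^2\ln q$, we have $\sigma=1/4$, $\psi=16q/3$ and $K=\sqrt2\kappa\bar a$. Equation~(\ref{gao}) then becomes $\cot(\Theta-\psi)=1/\kappa\bar a-1$. Expanding, with $\eta=\beta^2/3\bar a^2=1.459$,
\[
\lambda=1/\kappa+\eta\bar a-\eta(2-\eta)\kappa\bar a^2+O(\kappa^2).
\]
In the single-channel case this gives
\begin{equation}\label{low}
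\frac{F}{(1-a'/a)^2}=1-k^2\big[(a'-\eta\bar a)^2+\eta(2-\eta)\bar a^2\big]+o(k^2).
\end{equation}
The bracket replaces $a'^2$ in Eq.~(\ref{Fzr}). For $a'>\bar a$ it is smaller than $a'^2$, so the finite range extends the power law. But it is never below $0.79\,\bar a^2$. No choice of $a'$ cancels the first correction.

We next ask what replaces the power law. Let $0\le\arg E\le3\pi/4$ and $p=(E+\beta^4/r^6)^{1/2}$, and write $\chi_E\propto p^{-1/2}e^{i\int p\,dr}\phi$ with $\phi(\infty)=1$. Because ${\rm Im}\,p\ge0$, the function $\phi$ obeys a Volterra equation whose kernel is bounded by $|p^{-1/2}(p^{-1/2})''|$ \cite{Olver}. Thus $|\phi-1|\le e^{\mathcal V}-1$ at all $r$, where
\[
\mathcal V=\int_0^\infty|p^{-1/2}(p^{-1/2})''|\,dr .
\]
The integrand behaves as $r$ at the origin and as $r^{-8}$ at infinity. Rescaling $r$ by $(\beta^4/|E|)^{1/6}$ shows that $\mathcal V=O(|E\beta^2|^{-1/3})$ uniformly in the sector. Near the origin $\chi_E\propto r^{3/2}(e^{-iy}+e^{-2i\Theta}e^{iy})$, so the bound on $\phi$ forces $e^{-2i\Theta}=O(\mathcal V)$. Therefore
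\begin{equation}\label{limit}
\lambda(E)\to\bar a(1+i)\qquad(|E|\to\infty).
\end{equation}
This is the complex conjugate of the scattering length of a perfect short-range absorber \cite{IJ}. In the single-channel case, Eq.~(\ref{main}) now gives
\begin{equation}\label{high}
\Gamma\to\frac{C}{2\pi^2Nk_F^2}\,
\frac{\bar a\,(1-a'/a)^2}{(a'-\bar a)^2+\bar a^2}\left(\frac{h\nu}{E_F}\right)^{-2}.
\end{equation}
The tail remains universal above the interaction scale, but its exponent is $2$. It is a Lorentzian wing, as in the impact theory of pressure broadening \cite{Baranger}. The $\nu^{-5/2}$ law is only an intermediate regime, present when $|a'|\gg\bar a$.

We now evaluate Eq.~(\ref{main}) for $^{40}$K at the resonance, $B=202.14$~G \cite{Shkedrov}. We use $a_s=104.41a_0$, $a_t=169.67a_0$ and $C_6=3926$~a.u.\ \cite{Falke}, with $a_0$ the Bohr radius. Then $\beta=130.04a_0$, $\bar a=62.16a_0$ and $\hbar^2/m\beta^2=h\times5.3406$~MHz. From $\Delta_{\rm hf}/h=1285.79$~MHz and $\xi=0.44054$ we get $s_2^2=0.05565$, $s_3^2=0.11616$ and
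\[
(D_2,D_3,D_*)/h=(1762.68,\ 1668.34,\ 1760.28)~{\rm MHz}.
\]
The closed channels lie in the semiclassical regime, where \cite{RF}
\begin{equation}\label{semi}
\Theta\simeq0.6468(\kappa\beta)^{2/3}-\pi/8+0.204(\kappa\beta)^{-2/3}.
\end{equation}
For these channels we replace the last two terms by a constant. We fix it by the resonance position, that is, by Eq.~(\ref{ai}) with $w_i=0$. This gives $\Theta(-D_2)=4.0765$, against $4.1066$ from Eq.~(\ref{semi}). The difference absorbs corrections to the $r^{-6}$ potential, and it is the only adjusted number.

We then find $w(-D_3)=0.018758/a_0$ and $w(-D_*)=0.016278/a_0$. For $|\nu|\lesssim5$~MHz,
\begin{equation}
a'\simeq a_t+\frac{52.6\,a_0}{1+\nu/43~{\rm MHz}},\qquad
\zeta\simeq\frac{\nu}{3.7~{\rm GHz}}.
\end{equation}
The threshold value $a'(0)=222a_0$ agrees with the value quoted in Ref.~\cite{Xie}. The term $\zeta$ is small because the closed-channel parts of both states are mostly singlet, and $S_+$ does not couple singlets.

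\begin{table}
\caption{The rf tail of $^{40}$K at unitarity relative to the $\nu^{-3/2}$ law: $F$ from Eq.~(\ref{main}) and the zero-range result $F_{\rm zr}$. Frequencies are in MHz and lengths in $a_0$. The entries were evaluated by hand. The first four rows use Eq.~(\ref{gao}). The last uses Eq.~(\ref{semi}) continued to $\kappa=-ik$, which already gives $\lambda=77+93i$ at $20$~MHz.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$\nu$&$\sigma$&$\lambda$&$a'$&$\zeta$&$F$&$F_{\rm zr}$\\ \hline
1&0.2477&$88.5+309.2i$&221.0&0.0003&0.82&0.65\\
2.7&0.2329&$86.3+195.6i$&219.1&0.0007&0.64&0.40\\
5&0.1902&$84.3+150.2i$&216.7&0.001&0.50&0.27\\
20&$0.3914i$&$77.9+91.2i$&204.9&0.004&0.25&0.084\\
100&--&$69+66i$&182.4&0.013&0.12&0.018
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} shows the resulting spectrum. It starts as $F\simeq1-\nu/4.45$~MHz, whereas Eq.~(\ref{Fzr}) has a scale of $1.83$~MHz. This helps explain why the power law was seen to extend so far. Between $60$~kHz and $2.7$~MHz, roughly the range of Ref.~\cite{Shkedrov}, the mean logarithmic slope is $1.61$, against $1.73$ in zero-range theory. We have not refitted those data.

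At the interaction scale the spectrum should nevertheless lie $36\%$ below Eq.~(\ref{G0}). Above it, $F\sqrt{\nu/{\rm MHz}}$ takes the values $1.13$, $1.13$ and $1.18$ at $5$, $20$ and $100$~MHz, so $\Gamma$ is close to $\nu^{-2}$. In $^{40}$K this behavior sets in early, because the drift of $a'(E)$ offsets the slow approach to Eq.~(\ref{limit}). Its coefficient must therefore be taken from Eq.~(\ref{main}) rather than Eq.~(\ref{high}). At $100$~MHz the predicted rate is more than six times the zero-range one.

Next, we turn to the molecular lines at negative detuning. They occur where $\lambda(E)=a'(E)$. By Eq.~(\ref{green}), such a state has $\mathcal N^{-2}=\partial_E(w-w_f)$, closed channels included. Xie \emph{et al.} write its fractional weight as $\ell_dC/\pi N$. Equations~(\ref{fact}) and (\ref{M}) give
\begin{equation}\label{ld}
\ell_d=\frac{(1-a'/a+\zeta)^2}{2E^2\,\partial_E(\lambda-a')} .
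\end{equation}
For the shallowest dimer, Eq.~(\ref{gao}) yields $E/h=-3.97$~MHz, or $1/\kappa=151a_0$. The numbers in Ref.~\cite{Xie} correspond to $1/\kappa\approx150a_0$. The slopes are $\partial_\nu\lambda=20.3a_0$/MHz and $\partial_\nu a'=-1.45a_0$/MHz, and $\zeta=-0.001$. Hence $\ell_d=131a_0$.

This is closer to the measured $100(3)(8)a_0$ than the zero-range value $222a_0$ or the square-well value $160a_0$. It still disagrees with the measurement, and with the coupled-channels value $100.7a_0$ of Ref.~\cite{Xie}. We have not resolved this disagreement, but one observation may help to locate it. Reversing the sign of $|2\bar2\rangle$ in Eq.~(\ref{Splus}) leaves all energies unchanged, and gives $\zeta=-0.12$ and $\ell_d=101a_0$. That sign is not free: with it reversed, $S_+$ would turn a triplet into the singlet. A sign convention also could not account for the measurement. The tail offers an independent test, since the reversed sign would raise $F(2.7~{\rm MHz})$ from $0.64$ to $0.74$.

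Finally, we obtain the clock shift for single-channel van der Waals interactions. Let $dI(E)$ be the spectrum normalized to one. By Eq.~(\ref{high}) its first moment is not absolutely convergent, so we use a symmetric cutoff:
\begin{equation}
\Delta=\lim_{\Lambda\to\infty}{\rm Re}\int\frac{E\,dI(E)}{1-E/i\Lambda}.
\end{equation}
Consider first one dimer, of energy $\epsilon$, so that $\lambda(\epsilon)=a$. Choose $f$ to satisfy the final-state boundary condition, so that $w=1/(a'-\lambda)$. By Eq.~(\ref{green}), $\chi_\epsilon$ has squared norm $\partial w(\epsilon)$. Its short-range amplitude then gives $1/\partial w(\epsilon)=(C/4\pi)(1-a'/a)^2$.

The difference $\chi_\epsilon-\chi_z$ contains no $g$ at short range. It thus lies in the domain of the final Hamiltonian $H_f$, and $(H_f-z)^{-1}\chi_\epsilon=(\chi_\epsilon-\chi_z)/(\epsilon-z)$. Taking the overlap with $\chi_\epsilon$ at $z=\epsilon+i\Lambda$ gives the exact identity
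\[
\int\frac{E\,dI(E)}{1-E/i\Lambda}=\frac{w(\epsilon)-w(\epsilon+i\Lambda)}{\partial w(\epsilon)} .
\]
For a gas, write the integrand as $E+E^2/(i\Lambda-E)$. By Eq.~(\ref{comm}), both terms involve the initial state only at $r<r_0$, and the second probes only times of order $\hbar/\Lambda$. The factorization therefore applies, with $C$ divided by the number $N/2$ of atoms in $|2\rangle$. Using Eq.~(\ref{limit}) and restoring units,
\begin{equation}\label{clock}
\Delta=\frac{\hbar^2C}{2\pi mN}\Big(1-\frac{a'}{a}\Big)^2
\left[\frac1{a'-a}-\frac{a'-\bar a}{(a'-\bar a)^2+\bar a^2}\right].
\end{equation}
At $\bar a=0$ this reduces to the known sum rule, proportional to $1/a-1/a'$ \cite{Baym,Punk,BKP}. Unlike that rule, it stays finite as $a'\to0$. At unitarity it obeys $|\Delta|\le\hbar^2C/4\pi mN\bar a$ for every $a'$. For $a'=222a_0$ it is $1.2$ times the zero-range value. This respects the experimental bound of $1.5$, which excludes the square-well ($2.1$) and effective-range ($2.6$) estimates \cite{Xie}. The comparison is only indicative, because in $^{40}$K $a'$ varies on a scale of $40$~MHz.

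In conclusion, we have extended the contact relation for the rf tail through the interaction scale and well beyond it. The derivation rests on short-distance factorization and on the frame-transformation model, and needs no expansion in the range. It gives the leading departure from $\nu^{-3/2}$, a $\nu^{-2}$ wing, and a finite clock shift. Equation~(\ref{main}) also allows the contact to be extracted at MHz detunings, where Eqs.~(\ref{G0}) and (\ref{Fzr}) are both in error by tens of percent. The ratio of the rates at two detunings is independent of $C$ and $N$. A measurement of this ratio between $0.1$ and $5$~MHz would test the lineshape directly and would bear on the disagreement over the dimer weight.

\end{document}
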